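\documentclass[aps,prl,onecolumn,showpacs,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact weak-coupling breathing frequency of a Fermi gas through the 2D-3D crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the hydrodynamic radial breathing frequency $\omega_B$ of a two-component Fermi gas in a highly oblate trap, to leading order in the scattering length and to all orders in the ratio of the Fermi energy to the transverse level spacing. Below the atom number $N_{2D}$ at which a second transverse level starts to fill, the quantum anomaly is multiplied by a universal function, which we obtain in closed form from the second-order equation of state. This function decreases strictly and stays positive, ending between $0.07$ and $0.12$ of its 2D value. Above $N_{2D}$ the mode lies below twice the radial trap frequency $\omega_r$, so at weak coupling the shift changes sign at $N_{2D}$. The approach to three dimensions is not monotonic: $\omega_B$ crosses its limit $\sqrt3\,\omega_r$ infinitely often, and we give explicit atom numbers at which it lies on either side.
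\end{abstract}
\pacs{03.75.Ss, 03.75.Kk, 05.30.Fk, 67.85.Lm}
\maketitle

Every two-dimensional (2D) quantum gas made in the laboratory is a three-dimensional (3D) gas held in a tight trap \cite{bloch08,levinsen15}. This matters most for effects that a symmetry would otherwise forbid. A classical contact interaction in 2D is scale invariant, which fixes the breathing mode of a harmonically trapped cloud at $2\omega_r$ \cite{pitaevskii97}. Renormalization removes the symmetry and raises the frequency, an example of a \emph{quantum anomaly} \cite{olshanii10,hofmann12,taylor12,gao12}. The transverse trap removes the symmetry too, and acts in the opposite direction.

Peppler \emph{et al.} \cite{peppler18} and Holten \emph{et al.} \cite{holten18} observed the upshift in $^6$Li. It reached about $2.5\%$ in Ref.~\cite{peppler18}, well short of the $10\%$ expected in strict 2D, and gave way to a smooth decrease towards $\sqrt3\,\omega_r$ as atoms were added. Theory has since addressed the third dimension with Gaussian pair fluctuations \cite{toniolo18,hu19}, with 2D models containing a confinement-induced effective range or dressed molecules \cite{hu19,wu20,wu23}, and with calculations for up to six atoms \cite{yin20}. These studies reach strong coupling, but they either have no small parameter or replace the transverse trap by a model. A controlled expansion exists for bosons \cite{merloti13}. In quasi-1D Fermi gases, virtual transverse excitations are known to generate a three-body term that effective two-body models miss \cite{chevy23,gradova26}. To our knowledge, no controlled result covers the fermionic breathing mode across the 2D-3D crossover.

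In this Letter we supply one on the BCS side, keeping every transverse level. Let $\ell_z=\sqrt{\hbar/m\omega_z}$, $N_{2D}=(\omega_z/\omega_r)^2$ and $\Omega=\omega_B/\omega_r$. We take the hydrodynamic limit $\omega_r/\omega_z\to0$ at fixed $N/N_{2D}$ and fixed scattering length $a_{3D}<0$, and then use ordinary many-body perturbation theory in $a_{3D}/\ell_z$. Pairing energies are exponentially small and do not enter this expansion. At zero temperature and for $N<N_{2D}$ we find
\begin{equation}\label{main}
\Omega=2+\frac{a_{3D}^2}{2\pi\ell_z^2}\,F\!\left(\sqrt{N/N_{2D}}\right)+O\!\left(\frac{a_{3D}^3}{\ell_z^3}\right).
\end{equation}
The function $F$ is given explicitly below. It is strictly decreasing, with $F(0)=1$ and $0.07<F(1)<0.12$. For $N>N_{2D}$ the shift is negative and of zeroth order in $a_{3D}$. To that order, for every integer $M\ge2$,
\begin{equation}\label{shell}
\Omega<\sqrt3\ \text{ at }\ \frac{N}{N_{2D}}=\frac{M^3-M}{3},\qquad
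\Omega>\sqrt3\ \text{ at }\ \frac{N}{N_{2D}}=\frac{M(M+1)(2M+1)}{6},
\end{equation}
and $\Omega\to\sqrt3$ as $N/N_{2D}\to\infty$. We also obtain the temperature dependence of the upshift, including its first confinement correction.

We begin with clouds that occupy only the lowest transverse level. Set $\hbar=m=\omega_z=k_B=1$ and measure energies from that level. A uniform layer with Fermi energy $E<1$ has density $\rho=E/2\pi$ per spin and first-order interaction energy density $g\rho^2$, where $g=\sqrt{8\pi}\,a_{3D}$. A collision leaves the transverse center of mass of a pair in its ground state. It takes the relative motion to level $2j$ with squared amplitude $g^2c_j$, where $c_j=4^{-j}\binom{2j}{j}$ \cite{petrov01}. The resulting pair state has weight $4^{-j}\binom{2j}{l}$ on the single-atom levels $(l,l')=(l,2j-l)$. With $u_{ll'}=c_j4^{-j}\binom{2j}{l}$, and $u_{ll'}=0$ for odd $l+l'$, the second-order energy density is
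\begin{equation}\label{e2}
e_2=-g^2\sum_{l,l'}u_{ll'}\int_{\mathbf k,\mathbf k',\mathbf p}f_{\mathbf k}f_{\mathbf k'}
\frac{(1-\delta_{l0}f_{\mathbf p})(1-\delta_{l'0}f_{\mathbf k+\mathbf k'-\mathbf p})}{l+l'+(\mathbf p-\mathbf k)\cdot(\mathbf p-\mathbf k')}
-2g^2\rho^3\sum_{l\ge1}\frac{u_{l0}}{l}.
\end{equation}
Here $\int_{\mathbf k}=\int d^2k/(2\pi)^2$ and $f_{\mathbf k}$ is the Fermi occupation. The last term describes the excitation of one atom by the mean field of the other spin.

The term $j=0$ is the strictly 2D problem and equals $g^2\rho^2(\ln E+\mathrm{const})/4\pi$ \cite{bloom75}. For $j\ge1$ at most one blocking factor acts, and the denominator is at least $2-2E>0$. The unblocked integral over $\mathbf p$ gives $(g^2c_j/4\pi)\ln(1-q^2/2j)$ per pair, with $q=|\mathbf k-\mathbf k'|/2$, plus a divergent constant. These constants are absorbed into $a_{3D}$ as in the two-body problem \cite{petrov01}, leaving a term proportional to $\rho^2$. The blocked parts combine with the last term of Eq.~(\ref{e2}).

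Now measure momenta in units of $k_F=\sqrt{2E}$. Let $\langle\cdots\rangle$ denote the average over $\mathbf k,\mathbf k',\mathbf p$ in the unit disk, and define
\[
t=\tfrac14|\mathbf k-\mathbf k'|^2\in[0,1],\qquad
Y=(\mathbf p-\mathbf k)\cdot(\mathbf p-\mathbf k')=\left|\mathbf p-\tfrac12(\mathbf k+\mathbf k')\right|^2-t\in[-1,4].
\]
Through second order, the total energy density is
\begin{equation}\label{eos}
e=CE^2+\frac{g^2E^2}{16\pi^3}\left\{\ln E+\sum_{j\ge1}c_j\left\langle\ln(1-vt)+\frac{2v}{4^j}\left(\frac1{1+vY}-1\right)\right\rangle_{v=E/j}\right\},
\end{equation}
where $C=1/2\pi+O(g)$ is independent of $E$. The three terms in braces are the anomaly, the energy dependence of two-body scattering, and a three-body term. Three derivatives remove $C$ and give
\begin{equation}\label{Phi}
Ee'''(E)=\frac{g^2}{8\pi^3}\Phi(E),\qquad
\Phi(E)=1-\sum_{j\ge1}c_j\left[A(E/j)-4^{-j}B(E/j)\right],
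\end{equation}
with
\begin{equation}\label{ABdef}
A(v)=\langle(1-vt)^{-3}\rangle-1,\qquad B(v)=6v\left[\langle(1+vY)^{-4}\rangle-1\right].
\end{equation}

Both averages can be evaluated. For $0<v<1$,
\begin{equation}\label{AB}
A(v)=\frac2v\left[\frac1{\sqrt{1-v}}-1\right]-1,\qquad
B(v)=\frac2v\left[\frac1{\sqrt{1-v}}+\Pi(v)-2\right]-6v,
\end{equation}
where $\Pi$ is the complete elliptic integral
\begin{equation}\label{Pi}
\Pi(v)=\frac2\pi\int_0^{\pi/2}\frac{d\alpha}{(1-vw)\,W},\qquad
w=\sin^2\alpha,\qquad W=\sqrt{1+4v(1-vw)(1-w)}.
\end{equation}
To obtain $A$, note that the overlap area of two unit disks gives $t$ the probability density $(8/\pi)[\arccos\sqrt t-\sqrt{t(1-t)}]$. Its moments are $\langle t^m\rangle=4c_{m+1}/[(m+1)(m+2)]$, so $A=2\sum_{m\ge1}c_{m+1}v^m$, which sums to Eq.~(\ref{AB}).

To obtain $B$, integrate $\exp(-\tau Y-\beta_1p^2-\beta_2k^2-\beta_3k'^2)$ over three planes with measure $d^2p\,d^2k\,d^2k'/\pi^3$. The result is $1/\Delta$, where $\Delta=(\beta_1+\tau)\beta_2\beta_3-\tau^2(\beta_1+\beta_2+\beta_3)/4$. Consequently
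\[
\frac{\tau^2}{4}\,\frac{\beta_1+\beta_2+\beta_3}{\beta_1\beta_2\beta_3\,\Delta}=\frac1\Delta+\frac{\tau}{\beta_1\Delta}-\frac1{\beta_1\beta_2\beta_3}.
\]
Read each side, order by order in $\tau$, as a Laplace transform in the three squared radii. Then $1/\Delta$ represents the average of $e^{-\tau Y}$ over three circles. A factor $1/\beta_i$ fills the corresponding circle to a disk, and $\beta_1+\beta_2+\beta_3$ differentiates with respect to a common squared radius. At unit radii, the coefficient of $\tau^{m+2}$ gives
\[
\tfrac14(m+1)(m+2)(m+3)\langle Y^m\rangle=\langle Y^{m+2}\rangle_0-(m+2)\langle Y^{m+1}\rangle_1 .
\]
In both averages on the right, $\mathbf k$ and $\mathbf k'$ lie on the unit circle. The momentum $\mathbf p$ lies on the circle in $\langle\cdots\rangle_0$ and in the disk in $\langle\cdots\rangle_1$. Multiplying by $(-v)^{m+2}$, summing over $m\ge0$ and using $\langle Y\rangle_0=1$, we find
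\[
\tfrac32v^2\langle(1+vY)^{-4}\rangle=\langle(1+vY)^{-1}\rangle_0+v\langle(1+vY)^{-2}\rangle_1-1 .
\]
This holds for $|v|<1/4$ and hence, by analyticity, for $0\le v<1$. If $2\alpha$ is the angle between $\mathbf k$ and $\mathbf k'$, the elementary integrals over $\mathbf p$ turn the first two terms on the right into $1/W$ and $[1-(1-2vw)/W]/[2(1-vw)]$. Their sum is $(1+1/W)/[2(1-vw)]$. Averaging over $\alpha$ completes the derivation of Eq.~(\ref{AB}).

The frequency follows from the variational argument of Ref.~\cite{taylor12}. Let $n=2\rho$ be the total density, $P$ the pressure and $K=n(\partial P/\partial n)_s$ the adiabatic bulk modulus. Dilate the cloud uniformly by a factor $\lambda$. In equilibrium the radial trap energy equals $\int P\,d^2r$. The kinetic energy is therefore $\dot\lambda^2\omega_r^{-2}\int P\,d^2r$, and the second derivative of the static energy at $\lambda=1$ is $4\int K\,d^2r$. The Rayleigh quotient reads
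\begin{equation}\label{ray}
\Omega^2=4+2\,\frac{\int(K-2P)\,d^2r}{\int P\,d^2r}.
\end{equation}
The dilation is an exact mode of the scale-invariant part of Eq.~(\ref{eos}), and the remainder is $O(g^2)$. Since the quotient is stationary, Eq.~(\ref{ray}) is exact at order $g^2$.

Now $K-2P=E^2e''-2Ee'+2e$ vanishes at $E=0$ and has derivative $E^2e'''$. To the order needed, $P=E^2/2\pi$ and $E=\mu-\omega_r^2r^2/2$ with $\mu=\sqrt{N/N_{2D}}$, so area integrals become integrals over $0<E<\mu$. This gives $\Omega-2=g^2F(\mu)/16\pi^2$, which is Eq.~(\ref{main}), with
\begin{equation}\label{F}
F(\mu)=6\int_0^1u(1-u)\,\Phi(\mu u)\,du .
\end{equation}
At leading order the prefactor in Eq.~(\ref{main}) equals $1/(4\eta^2)$, where $\eta=\ln(k_Fa_{2D})$. Thus $F(0)=1$ reproduces the strictly 2D result \cite{hofmann12}.

To show that $F$ decreases, we compare the derivatives
\[
A'=3\langle t(1-vt)^{-4}\rangle>0,\qquad B'=6\left\langle\frac{1-3vY}{(1+vY)^5}-1\right\rangle .
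\]
Configurations with $Y\ge0$ cannot contribute positively to $B'$. At fixed $\mathbf k,\mathbf k'$, the variable $Y+t$ is the squared distance of $\mathbf p$ from a fixed point, so its probability density is at most one. Hence
\[
B'\le6\left\langle\int_0^t\frac{1+3vy}{(1-vy)^5}\,dy\right\rangle=6\langle t(1-vt)^{-4}\rangle=2A' .
\]
It follows that $A'-4^{-j}B'\ge A'/2>0$ for all $j\ge1$. Therefore $\Phi$ and $F$ are strictly decreasing.

The sign of the shift now depends only on $F(1)$, where a large cancellation occurs. Write
\[
F(\mu)=1-\sum_{j\ge1}c_j\left[h(x)-4^{-j}x\,\Theta(x)\right]_{x=\mu/j},
\]
where
\[
h(x)=\frac{16(1-x)^{3/2}-16+24x-6x^2-x^3}{x^3},\qquad
\Theta(x)=36\int_0^1u^2(1-u)\left\langle(1+xuY)^{-4}-1\right\rangle du .
\]
The first two Taylor terms of $h$ are $3x/8+3x^2/16$. They are summed using $\sum c_j/j=2\ln2$ and $\sum c_j/j^2=\pi^2/6-2\ln^22$, and contribute $0.5199+0.1283$ at $\mu=1$. The remainders for $j=1,\dots,4$ are $0.2187$, $0.0077$, $0.0016$ and $0.0006$, and their $j^{-7/2}$ tail adds $0.0006$. Thus $1-\sum c_jh(1/j)=0.1227$, to within $0.0002$.

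By Eq.~(\ref{AB}), the $j=1$ three-body term at $\mu=1$ is
\[
\tfrac18\Theta(1)=\langle(1+U)^{-1/2}\rangle_*-\tfrac78,\qquad U=4v(1-vw)(1-w).
\]
Here $\langle\cdots\rangle_*$ uses the probability measure $(3/\pi)(1-v)(1-vw)^{-1}dv\,d\alpha$ on $0<v<1$, $0<\alpha<\pi/2$. The first three moments of $U$ are elementary and equal $1/2$, $27/40$ and $143/112$. Because $(1+U)^{-1/2}$ has a positive fourth derivative, the two-point Gauss rule is a lower bound. Its nodes are $0.2156$ and $1.9945$, with weights $0.8401$ and $0.1599$. Because the third derivative is negative, the Radau rule with nodes $0$ and $27/20$ and weights $17/27$ and $10/27$ is an upper bound. Together they give
\[
-0.0207<\tfrac18\Theta(1)<-0.0037 .
\]
The function $\Theta$ is convex, with $\Theta(0)=0$ and $\Theta'(0)=-18/5$, since $\langle Y\rangle=1/2$. Hence $-18x/5\le\Theta(x)<0$ on $(0,1]$, and the three-body terms with $j\ge2$ sum to a value between $-0.0234$ and $0$. Adding the three pieces establishes $0.07<F(1)<0.12$. The anomaly therefore survives throughout $N<N_{2D}$, although confinement cancels about nine tenths of it by the threshold.

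For small clouds,
\[
F(\mu)=1-\tfrac34\ln2\;\mu-(0.128+0.473)\,\mu^2+O(\mu^3).
\]
The linear term is the effective-range correction identified in Ref.~\cite{hu19}. The quadratic term is mostly the three-body contribution, $0.473$. Keeping only the effective range would give $F(1)=0.48$, at least four times the true value.

Temperature can be included as long as the excited levels stay empty, which requires $e^{-(1-\mu)/T}\ll g^2$. Take the gas to be collisionally hydrodynamic, and let $f_{\mathbf k}$ be Fermi-Dirac functions. An adiabatic compression multiplies $n$, $\mu$ and $T$ by a common factor. Terms involving only the lowest level then scale as $n^2$ and drop out of $K-2P$, apart from $g^2\rho^2\ln n/4\pi$. The first confinement correction to $e$ is $-g^2\rho\,\varepsilon\ln2/4\pi$, where $\varepsilon$ is the kinetic energy density per spin, and it scales as $n^3$. Therefore $K-2P=(g^2/4\pi)(\rho^2-2\rho\,\varepsilon\ln2)$. With $L_s(\xi)=-\mathrm{Li}_s(-e^\xi)$, the local values are $\rho=TL_1/2\pi$ and $P=2\varepsilon=T^2L_2/\pi$. Equation~(\ref{ray}) then replaces $F$ by
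\begin{equation}\label{FT}
F_T=\frac{\int_{-\infty}^{\xi}L_1(\xi')^2\,d\xi'-T\ln2\;L_2(\xi)^2}{2L_3(\xi)}+\dots,
\end{equation}
where $\xi=\mu/T$ at the trap center is fixed by $N/N_{2D}=2T^2L_2(\xi)$. The omitted terms are of relative order $\max(\mu,T)^2$, and $T/T_F$ is arbitrary. The strictly 2D problem at high temperature and stronger coupling is treated in Refs.~\cite{chafin13,mulkerin18}.

With the range $N<N_{2D}$ settled, we return to $T=0$ and add atoms until several levels are occupied \cite{martikainen05}. The ideal equation of state now breaks scale invariance by itself and determines $\Omega$ at leading order. Let $x=\mu-\omega_r^2r^2/2$ be the local chemical potential, and define
\[
G_k(x)=\frac1{k!}\sum_{0\le l<x}(x-l)^k,\qquad G_{k+1}'=G_k .
\]
Then $n=G_1(x)/\pi$ and $N/N_{2D}=2G_2(\mu)$. For a radial oscillation $\delta\mu=\phi(x)$, the hydrodynamic equation $\omega^2\delta n=-\nabla\cdot(n\nabla\delta\mu)$ becomes
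\begin{equation}\label{SL}
\Omega^2G_0\,\phi=-2\left[(\mu-x)G_1\,\phi'\right]',\qquad0<x<\mu,
\end{equation}
with $\phi$ regular at both ends. The breathing mode is the lowest solution with $\Omega\neq0$. In the shell $M-1<x\le M$, put $y=x-(M-1)/2$ and $d^2=(M^2-1)/12$. There
\[
G_0=M,\qquad G_1=My,\qquad G_2=\tfrac12M(y^2+d^2),\qquad G_3=\tfrac16M(y^3+3yd^2).
\]
In each shell Eq.~(\ref{SL}) is Legendre's equation, with $\Omega^2=2\nu(\nu+1)$ and argument $(4x-2\mu-M+1)/(2\mu-M+1)$. Matching $\phi$ and $\phi'$ at integer $x$ solves the problem for any $N$. For two occupied levels, $1<N/N_{2D}\le5$, the frequency is determined by
\begin{equation}\label{leg}
\frac1\mu\frac{P_\nu'(z_1)}{P_\nu(z_1)}+\frac2{2\mu-1}\frac{P_\nu'(z_2)}{P_\nu(z_2)}=0,\qquad
z_1=1-\frac2\mu,\quad z_2=\frac{3-2\mu}{2\mu-1}.
\end{equation}

The general claims follow without solving the matching conditions. Define $R=G_2/G_1$ and its chord slope $b(x)=[R(\mu)-R(x)]/(\mu-x)$. With $\bar x=\mu-R(\mu)$, one has
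\[
-\int_0^xG_0(x')(x'-\bar x)\,dx'=(\mu-x)\,G_1(x)\,[1-b(x)],
\]
which vanishes at both ends. Multiplying Eq.~(\ref{SL}) by $x-\bar x$ and integrating both sides by parts gives
\begin{equation}\label{mean}
\frac2{\Omega^2}=1-\frac{\int_0^\mu b\,(\mu-x)G_1\phi'\,dx}{\int_0^\mu(\mu-x)G_1\phi'\,dx}.
\end{equation}
The breathing mode has a single node, so $(\mu-x)G_1\phi'=-\tfrac12\Omega^2\int_0^xG_0\phi$ has one sign. The ratio in Eq.~(\ref{mean}) is therefore a weighted mean of $b$.

In the $M$th shell,
\[
R'=\frac12-\frac{d^2}{2y^2},\qquad
\delta R\equiv R-\frac{2x+1}{6}=\frac{(x-M+1)(x-M)}{6y}\le0 .
\]
Since $R'\le1/2$, with strict inequality for $x>1$, we have $b<1/2$ and $\Omega<2$ whenever $N>N_{2D}$. Next, $\delta R$ is bounded and $\delta R'=O(1/M)$. Treating $x<\mu/2$ and $x\ge\mu/2$ separately shows that $b=1/3+O(1/\mu)$ uniformly. Thus $\Omega\to\sqrt3$, the value for an oblate 3D gas \cite{derosi15}. At $\mu=M$ we have $\delta R(\mu)=0$, so $b\ge1/3$, with equality only at integers. Hence $\Omega>\sqrt3$ at $N/N_{2D}=\sum_{l=1}^Ml^2$, which is the second part of Eq.~(\ref{shell}).

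For the first part, use $\phi=x-\bar x$ as a trial function in Eq.~(\ref{SL}). This reproduces the familiar sum-rule bound \cite{menotti02},
\[
\Omega^2<\frac{2G_1G_3}{2G_1G_3-G_2^2}\bigg|_{x=\mu}\qquad(\mu>1).
\]
The inequality is strict because a linear $\phi$ can solve Eq.~(\ref{SL}) only if $\Omega=2$. The shell formulas give
\[
3G_2^2-4G_1G_3=\frac{M^2}{12}\,(y^2-3d^2)^2 .
\]
For each $M\ge2$ this vanishes once inside the shell, at $y=\sqrt{M^2-1}/2$. At that point the bound reads $\Omega^2<3$, and $N/N_{2D}=4Md^2=(M^3-M)/3$. This completes the proof of Eq.~(\ref{shell}). The frequency lies below $\sqrt3\,\omega_r$ at $N/N_{2D}=2,8,20,\dots$ and above it at $5,14,30,\dots$. Solving Eq.~(\ref{leg}) with the hypergeometric series for $P_\nu$ gives $\Omega\approx1.72$ at $N/N_{2D}=2$ and $\Omega\approx1.81$ at $N/N_{2D}=5$, a rise of $5\%$. A single minimum was found numerically in Ref.~\cite{toniolo18}, for strong coupling with periodic transverse boundary conditions.

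These results bear most directly on the weakest coupling in the crossover data of Ref.~\cite{peppler18}, $\ell_z/a_{3D}=-2.12$. Those clouds stayed near $2\omega_r$ up to $N\approx N_{2D}$, as our threshold requires, whereas the strongly interacting ones fell earlier. At $N/N_{2D}=0.3$, a three-point Gauss rule in Eq.~(\ref{F}) gives $F\approx0.61$. For $\eta=3.3$ this lowers the leading-order shift from $0.023\,\omega_r$ to $0.014\,\omega_r$. The first term of Eq.~(\ref{FT}) equals $0.79$ at $T=0.18\,T_F$, so temperature causes a further reduction of comparable size.

The calculation has two limits of application. Relative corrections are of order $1/\eta$, so the comparison above is only semiquantitative, and the theory does not describe the clouds with $|\ell_z/a_{3D}|<1$. In addition, the oscillations in Eq.~(\ref{shell}) require the level populations to equilibrate within one period, while the pairing gap and the temperature remain small compared with $\hbar\omega_z$. A very large aspect ratio favors both conditions.

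In summary, we have determined the leading weak-coupling breathing frequency of a Fermi gas at every filling of a harmonic transverse trap. Virtual transverse excitations suppress the quantum anomaly by roughly a factor of ten as $N$ approaches $N_{2D}$, but do not reverse it. The sign changes when a second level is occupied, after which the frequency oscillates about its 3D value as successive levels fill. Equations~(\ref{Phi}), (\ref{F}) and (\ref{shell}) contain no adjustable parameters and give limits that strong-coupling theories of the crossover must reproduce.

\begin{thebibliography}{99}
\bibitem{bloch08} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).
\bibitem{levinsen15} J. Levinsen and M. M. Parish, Annu. Rev. Cold At. Mol. \textbf{3}, 1 (2015).
\bibitem{pitaevskii97} L. P. Pitaevskii and A. Rosch, Phys. Rev. A \textbf{55}, R853 (1997).
\bibitem{olshanii10} M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. \textbf{105}, 095302 (2010).
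\bibitem{hofmann12} J. Hofmann, Phys. Rev. Lett. \textbf{108}, 185303 (2012).
\bibitem{taylor12} E. Taylor and M. Randeria, Phys. Rev. Lett. \textbf{109}, 135301 (2012).
\bibitem{gao12} C. Gao and Z. Yu, Phys. Rev. A \textbf{86}, 043609 (2012).
\bibitem{peppler18} T. Peppler, P. Dyke, M. Zamorano, S. Hoinka, and C. J. Vale, arXiv:1804.05102; Phys. Rev. Lett. \textbf{121}, 120402 (2018).
\bibitem{holten18} M. Holten, L. Bayha, A. C. Klein, P. A. Murthy, P. M. Preiss, and S. Jochim, Phys. Rev. Lett. \textbf{121}, 120401 (2018).
\bibitem{toniolo18} U. Toniolo, B. C. Mulkerin, X.-J. Liu, and H. Hu, arXiv:1803.07714.
\bibitem{hu19} H. Hu, B. C. Mulkerin, U. Toniolo, L. He, and X.-J. Liu, Phys. Rev. Lett. \textbf{122}, 070401 (2019).
\bibitem{wu20} F. Wu \emph{et al.}, arXiv:1906.08578.
\bibitem{wu23} F. Wu, J. Hu, and L. He, arXiv:2305.07210.
\bibitem{yin20} X. Y. Yin, H. Hu, and X.-J. Liu, arXiv:1907.10195.
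\bibitem{merloti13} K. Merloti, R. Dubessy, L. Longchambon, M. Olshanii, and H. Perrin, Phys. Rev. A \textbf{88}, 061603(R) (2013).
\bibitem{chevy23} F. Chevy and G. Orso, Phys. Rev. A \textbf{107}, 043317 (2023).
\bibitem{gradova26} E. Gradova and F. Chevy, arXiv:2608.02007.
\bibitem{petrov01} D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A \textbf{64}, 012706 (2001).
\bibitem{bloom75} P. Bloom, Phys. Rev. B \textbf{12}, 125 (1975); J. R. Engelbrecht, M. Randeria, and L. Zhang, Phys. Rev. B \textbf{45}, 10135 (1992).
\bibitem{chafin13} C. Chafin and T. Sch\"afer, Phys. Rev. A \textbf{88}, 043636 (2013).
\bibitem{mulkerin18} B. C. Mulkerin, X.-J. Liu, and H. Hu, Phys. Rev. A \textbf{97}, 053612 (2018).
\bibitem{martikainen05} For the effect of level filling on pairing, see J.-P. Martikainen and P. T\"orm\"a, Phys. Rev. Lett. \textbf{95}, 170407 (2005).
\bibitem{derosi15} G. De Rosi and S. Stringari, Phys. Rev. A \textbf{92}, 053617 (2015).
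\bibitem{menotti02} C. Menotti and S. Stringari, Phys. Rev. A \textbf{66}, 043610 (2002).
\end{thebibliography}
\end{document}
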